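\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\pn}{\medskip\par\noindent}

\title{On the log-concavity of Alexander polynomials\\ of Eulerian digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the coefficients of the Alexander polynomial of an Eulerian digraph as mixed
volumes of consecutive slices of a zonotope. These mixed volumes obey a three-term recurrence.
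We deduce that the coefficients are log-concave, as conjectured by Hafner, M\'esz\'aros and
Vidinas. In fact we obtain a sharp lower bound for $a_k^2-a_{k-1}a_{k+1}$ in terms of the
coefficients in the Fibonacci basis. It holds for every flat vector arrangement, and
strengthens the trapezoidal theorem of Gao and Yuan.
For special alternating links, it gives the strict form of Stoimenow's log-concavity conjecture
and an inequality of Brunn--Minkowski type.
\pn
{\bf MSC2020}: 57K14, 05C31, 52A39
\pn
{\bf Keywords}: Alexander polynomial, Eulerian digraph, special alternating link,
Fibonacci basis, mixed volume, log-concavity
\end{abstract}

\begin{center}
\parbox{12cm}{\small\tableofcontents}
\end{center}

\section{Introduction}

This paper is about the Alexander polynomial of a connected Eulerian digraph $D$, defined by
Murasugi and Stoimenow \cite{MS}. It is
$$P_D(t)=a_0+a_1t+\cdots+a_Nt^N,$$
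where $a_k$ counts the spanning trees with exactly $k$ edges pointing towards a fixed root.
The Alexander polynomials $\Delta(-t)$ of special alternating links come from plane digraphs
in this way. Hafner, M\'esz\'aros and Vidinas proved that these are log-concave \cite{HMV1},
and conjectured that $P_D$ is log-concave for every $D$ \cite{HMV2}. We prove their conjecture.
\pn
The question goes back to the trapezoidal conjecture of Fox \cite{Fo} and to its log-concave
version, due to Stoimenow \cite{St05}. K\'alm\'an, M\'esz\'aros and Postnikov \cite{KMP}
placed $P_D$ among the polynomials $P_A$ of flat vector arrangements, introduced in \cite{LP}.
They proved log-concavity for graphic arrangements, and the trapezoidal property for totally
positive ones. Gao and Yuan \cite{GY} have recently shown that every $P_A$ is trapezoidal.
To our knowledge this was the best general result, even for digraphs.
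\pn
In their paper on two-bridge links \cite{KP}, Koseleff and Pecker use
the three-term recurrence of Euler continuants to control the coefficients of the Conway
polynomial in the Fibonacci basis. Up to sign, these are the differences
$$\alpha_k=a_k-a_{k-1}\qquad (a_{-1}=a_{N+1}=0).$$
Their recurrence runs along the twist regions of a diagram, and a general digraph has no such
linear structure. We use instead a three-term recurrence which runs along the slices of a
zonotope.
\pn
In section 2 we recall the Fibonacci basis, and we define $P_A$ for a family $A$ of vectors
$(p_1,1),\ldots,(p_n,1)$ spanning $\RR^{d+1}$.
\pn
In section 3 we study the polytopes $S_k\subset\RR^d$ spanned by the sums of $k$ of the
points $p_i$. We establish the recurrence (Proposition \ref{rec}) and the following formula,
where $V$ is the mixed volume.
\pn
{\bf Theorem \ref{mixed}.}
{\em The coefficients of $P_A$ are $a_k=V(S_{k+1},S_{k+2},\ldots,S_{k+d})$.}
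\pn
Section 4 contains our main result.
\pn
{\bf Theorem \ref{main}.}
{\em Let $A$ be a flat arrangement of rank $d+1$. For $0\le k\le N$ we have $a_k>0$ and
$$d\,\bigl(a_k^2-a_{k-1}a_{k+1}\bigr)\ \ge\ \alpha_k\,\alpha_{k+1}.$$
Moreover $a_k^2>a_{k-1}a_{k+1}$, unless $a_{k-1}=a_k=a_{k+1}$.}
\pn
The constant $d$ is optimal for every $k$. It follows that the sequence $a_k^{1/d}$ is concave
(Corollary \ref{brunn}).
\pn
In section 5 we return to digraphs and links.
\pn
{\bf Theorem \ref{digraph}.}
{\em The coefficients of the Alexander polynomial of a connected Eulerian digraph are positive
and log-concave. If the digraph has $n$ edges and $\nu$ vertices, they satisfy
Theorem \ref{main} with $d=n-\nu$.}
\pn
{\bf Theorem \ref{link}.}
{\em Let $L$ be a link with a connected special alternating diagram having $s\ge3$ Seifert
circles. The absolute values $a_k$ of its Alexander coefficients satisfy Theorem \ref{main}
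with $d=s-2$, and the sequence $a_k^{1/(s-2)}$ is concave.}
\pn
Thus the theorem of \cite{HMV1} is improved in the plane case too. In section 6 we discuss the
other alternating links, for which we do not prove the conjectures of Fox and Stoimenow.
\pn
Several tools are borrowed. Proving log-concavity through the Alexandrov--Fenchel inequality
is Stanley's method \cite{Sta}. When the $p_i$ are the vertices of a simplex, the $S_k$ are
hypersimplices. Their mixed volumes are then Postnikov's mixed Eulerian numbers \cite{Po}, and
the recurrence is Klyachko's relation \cite{Kl}. Berget, Spink and Tseng \cite{BST} applied
that relation to products of consecutive hypersimplex classes in the Chow ring of a matroid,
and obtained an inequality of the same shape for matroid $h$-vectors. Our deduction of
Theorem \ref{main} from Theorem \ref{mixed} follows theirs.

\section{Fibonacci polynomials and flat arrangements}

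The Fibonacci polynomials are given by $f_0=0$, $f_1=1$ and $f_{k+1}=zf_k+f_{k-1}$.
Let $a_0,\ldots,a_N$ be real numbers with $a_k=a_{N-k}$. We always put $a_{-1}=a_{N+1}=0$ and
$\alpha_k=a_k-a_{k-1}$. The next lemma is the change of basis used in \cite{KP}.

\begin{lemma}\label{fib}
If $z=t^{1/2}-t^{-1/2}$, then
$$\sum_{k=0}^N(-1)^ka_k\,t^{N/2-k}=\sum_{0\le k\le N/2}(-1)^k\alpha_k\,f_{N+1-2k}(z).$$
\end{lemma}
\begin{proof}
By induction, $f_{m+1}(z)=\sum_{i=0}^m(-1)^it^{m/2-i}$. Hence
$(-1)^kf_{N+1-2k}(z)=\sum_{j=k}^{N-k}(-1)^jt^{N/2-j}$. The sum of the $\alpha_k$ for
$0\le k\le\min(j,N-j)$ is $a_j$.
\end{proof}

We shall meet the tridiagonal system
\begin{equation}\label{tri}
x_{i-1}-2x_i+x_{i+1}=0,\qquad 0<i<m.
\end{equation}
Its determinant is the continuant of $(2,\ldots,2)$, equal to $m$. Its solutions are the
arithmetic progressions, so that
\begin{equation}\label{sol}
m\,x_i=(m-i)\,x_0+i\,x_m,\qquad 0\le i\le m.
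\end{equation}

A {\em flat arrangement} of rank $d+1$ is a family $A=(v_1,\ldots,v_n)$ spanning $\RR^{d+1}$,
on which some linear form is identically $1$. Repetitions are allowed. A {\em basis} is a set
$B$ of indices such that $(v_i)_{i\in B}$ is a basis of $\RR^{d+1}$. We write $|\det B|$ for
the absolute value of its determinant, and $N=n-d-1$.

Let $\rho\in\RR^n$. For each basis $B$, let $\varphi_B$ be the linear form such that
$\varphi_B(v_i)=\rho_i$ for $i\in B$. We say that $\rho$ is {\em generic} if
$\rho_j\ne\varphi_B(v_j)$ for all bases $B$ and all $j\notin B$. This excludes finitely many
hyperplanes. For generic $\rho$, the external semi-activity of $B$ and the polynomial of $A$
are defined by (see \cite{LP,KMP})
\begin{equation}\label{defP}
\ext(B)=\#\{j:\ \rho_j>\varphi_B(v_j)\},\qquad
P_A(t)=\sum_B|\det B|\,t^{\ext(B)}=\sum_{k=0}^Na_kt^k .
\end{equation}
It is known that $P_A$ does not depend on $\rho$. This will also follow from
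Theorem \ref{mixed}.

A linear change of coordinates multiplies $P_A$ by a positive constant. We may therefore
suppose that
$$v_i=(p_i,1),\qquad p_i\in\RR^d,$$
where the points $p_i$ affinely span $\RR^d$.

\begin{lemma}\label{generic}
If $\rho$ is generic and $\varphi$ is a linear form, then the $v_i$ such that
$\varphi(v_i)=\rho_i$ form a linearly independent family.
\end{lemma}
\begin{proof}
Otherwise let $C$ be a minimal dependent set of such indices, and let $j\in C$. Extend
$C\setminus\{j\}$ to a basis $B$. Then $j\notin B$. The forms $\varphi$ and $\varphi_B$ agree on
the span of the $v_i$, $i\in C\setminus\{j\}$, which contains $v_j$. Hence
$\varphi_B(v_j)=\rho_j$, a contradiction.
\end{proof}

\begin{example}[Rank one]\label{rankone}
If $d=0$, the bases are the singletons and the $\rho_i$ are distinct. Thus
$P_A=1+t+\cdots+t^{n-1}$. By Lemma \ref{fib} it corresponds to $f_n$, the Conway polynomial of
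the torus link $T(2,n)$.
\end{example}

\section{Mixed volumes of consecutive slices}

In this section $d\ge1$. For a polytope $K$ and a vector $u$, let
$h(K,u)=\max_{x\in K}\langle x,u\rangle$, and let $F(K,u)$ be the face of $K$ where this
maximum is attained.

If $K_1,\ldots,K_d$ are polytopes in $\RR^d$, then $\vol(\lambda_1K_1+\cdots+\lambda_dK_d)$
is a polynomial in $\lambda_1,\ldots,\lambda_d\ge0$. The mixed volume $V(K_1,\ldots,K_d)$ is
the coefficient of $\lambda_1\cdots\lambda_d$, divided by $d!$. We need the following classical
facts \cite[sections 5.1 and 7.3]{Sc}.
\begin{itemize}
\item[(V1)] $V$ is symmetric, and $V(K,\ldots,K)=\vol K$. In each argument it is
translation invariant, positively homogeneous, and monotone for inclusion. It vanishes if some
$K_i$ is a point, and it is positive if all the $K_i$ have dimension $d$.
\item[(V2)] If $d\ge2$, then
$$V(K_1,\ldots,K_d)=\frac1d\sum_u h(K_1,u)\;V'\bigl(F(K_2,u),\ldots,F(K_d,u)\bigr).$$
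Here $V'$ is the mixed volume in dimension $d-1$, and $u$ runs over the finitely many unit
vectors for which the last factor is not zero.
\item[(V3)] (Alexandrov--Fenchel inequality.) If $d\ge2$ and $\mathcal M$ is a list of $d-2$
polytopes, then $V(X,Y,\mathcal M)^2\ge V(X,X,\mathcal M)\,V(Y,Y,\mathcal M)$ for all
polytopes $X$, $Y$.
\end{itemize}

For $0\le k\le n$ we define
$$S_k=S_k(A)=\conv\Bigl\{\sum_{i\in I}p_i:\ I\subset\{1,\ldots,n\},\ |I|=k\Bigr\}.$$
This is the slice at height $k$ of the zonotope $[0,v_1]+\cdots+[0,v_n]$.

\begin{lemma}\label{slices}
Let $u\in\RR^d$, and let $y_{(1)}\ge\cdots\ge y_{(n)}$ be the numbers
$y_i=\langle p_i,u\rangle$ in decreasing order.
\begin{enumerate}
\item We have $h(S_k,u)=y_{(1)}+\cdots+y_{(k)}$.
\item If $0<k<n$ and $y_{(k)}>y_{(k+1)}$, then $F(S_k,u)$ is a point.
\item If $1\le j\le k\le n$, then $\frac1kS_k\subset\frac1jS_j$.
\item $S_0$ and $S_n$ are points, and the other $S_k$ have dimension $d$.
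\end{enumerate}
\end{lemma}
\begin{proof}
The face $F(S_k,u)$ is the convex hull of the sums $\sum_{i\in I}p_i$ for which $I$ indexes
$k$ largest values $y_i$. This gives 1 and 2. By 1, $h(S_k,u)/k$ is a non-increasing function of
$k$ for every $u$, which gives 3. If $0<k<n$, then $S_k$ contains a translate of each segment
$[p_i,p_j]$, which gives 4.
\end{proof}

Here is the three-term recurrence.

\begin{proposition}\label{rec}
Let $0<k<n$, and let $\mathcal L$ be a list of $d-1$ polytopes, one of which is $S_k$. Then
$$V(S_{k-1},\mathcal L)-2\,V(S_k,\mathcal L)+V(S_{k+1},\mathcal L)=0.$$
\end{proposition}
\begin{proof}
Write $\mathcal L=(S_k,K_3,\ldots,K_d)$. By (V2) and Lemma \ref{slices}(1), the left-hand side is
$$\frac1d\sum_u\bigl(y_{(k+1)}-y_{(k)}\bigr)\,V'\bigl(F(S_k,u),F(K_3,u),\ldots,F(K_d,u)\bigr).$$
If the first factor of a term is not zero, then $F(S_k,u)$ is a point by
Lemma \ref{slices}(2), and the second factor is zero.
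\end{proof}

\begin{lemma}\label{cone}
Let $0\le k\le N$. If $S_{k+1}=(k+1)S_1$, then
$$V(S_{k+1},\ldots,S_{k+d})=(k+1)\cdots(k+d)\,\vol S_1 .$$
In particular, we always have $V(S_1,\ldots,S_d)=d!\,\vol S_1$.
\end{lemma}
\begin{proof}
We have $S_k=kS_1$. This is clear for $k=0$, and follows from Lemma \ref{slices}(3) otherwise.
For $0\le j\le d$, let $W_j=V(S_{k+1},\ldots,S_{k+j},S_1,\ldots,S_1)$, so that $W_0=\vol S_1$.
Fix $j\ge1$ and put
$$x_i=V(S_{k+1},\ldots,S_{k+j-1},\,S_{k+i},\,S_1,\ldots,S_1),\qquad 0\le i\le j.$$
By Proposition \ref{rec}, these numbers satisfy (\ref{tri}) with $m=j$. Since $x_0=kW_{j-1}$ and
$x_1=(k+1)W_{j-1}$, we get $W_j=x_j=(k+j)W_{j-1}$. The formula for $W_d$ follows.
\end{proof}

\begin{theorem}\label{mixed}
For $-1\le k\le N+1$, the coefficient of $t^k$ in $P_A$ is
$$a_k=V(S_{k+1},S_{k+2},\ldots,S_{k+d}).$$
\end{theorem}
\begin{proof}
For $k=-1$ and $k=N+1$ both sides vanish, because $S_0$ and $S_n$ are points. Let $0\le k\le N$.
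We compute the mixed volume by lifting, as in \cite{HS}.

Let $\rho$ be generic. Let $\widetilde S_j\subset\RR^{d+1}$ be defined like $S_j$, from the points
$\widetilde p_i=(p_i,\rho_i)$. The projection $\pi$ which forgets the last coordinate maps
$\widetilde S_j$ onto $S_j$. For $u\in\RR^d$, put
$$G_j(u)=\pi\,F\bigl(\widetilde S_j,(u,1)\bigr).$$
Let $\lambda_1,\ldots,\lambda_d>0$ and $Q=\sum_i\lambda_i\widetilde S_{k+i}$. The upper boundary of
$Q$ is the graph of a concave piecewise affine function on $\pi Q=\sum_i\lambda_iS_{k+i}$. Its
domains of linearity are those of the sets
$$\pi F\bigl(Q,(u,1)\bigr)=\sum_{i=1}^d\lambda_iG_{k+i}(u)$$
which have dimension $d$, and each domain determines its $u$. These vectors $u$ form a finite
set, which does not depend on the $\lambda_i$. We add the volumes of the domains and take the
coefficient of $\lambda_1\cdots\lambda_d$. This gives
\begin{equation}\label{cells}
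V(S_{k+1},\ldots,S_{k+d})=\sum_{u\in\RR^d}V\bigl(G_{k+1}(u),\ldots,G_{k+d}(u)\bigr),
\end{equation}
where the other vectors $u$ contribute zero.

Consider a nonzero term, and put $y_i=\langle p_i,u\rangle+\rho_i$. None of the polytopes
$G_{k+1}(u),\ldots,G_{k+d}(u)$ is a point. The argument of Lemma \ref{slices}(2), applied to the
$\widetilde p_i$, shows that
$$y_{(k+1)}=y_{(k+2)}=\cdots=y_{(k+d+1)}.$$
Let $c$ be this common value, and $B=\{i:\ y_i=c\}$. The linear form
$\varphi(x,x')=cx'-\langle x,u\rangle$ on $\RR^d\times\RR$ satisfies
\begin{equation}\label{above}
y_i-c=\rho_i-\varphi(v_i),\qquad i=1,\ldots,n.
\end{equation}
By Lemma \ref{generic}, $B$ is independent. Since $|B|\ge d+1$, it is a basis, and
$\varphi=\varphi_B$. As $|B|=d+1$, exactly $k$ indices satisfy $y_i>c$, that is $\ext(B)=k$.

Conversely, let $B$ be a basis with $\ext(B)=k$. The form $\varphi_B$ determines $u$ and $c$ such
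that (\ref{above}) holds. Let $J=\{j:\ y_j>c\}$, so that $|J|=k$. For $1\le i\le d$, the sets of
$k+i$ indices with the largest sum of the $y_j$ are the sets $J\cup I$, where $I\subset B$ and
$|I|=i$. Hence $G_{k+i}(u)$ is a translate of the slice $S_i(B)$ of the arrangement
$(v_j)_{j\in B}$. By Lemma \ref{cone} for this arrangement, the term of $u$ in (\ref{cells}) is
$$V\bigl(S_1(B),\ldots,S_d(B)\bigr)=d!\,\vol\conv\{p_j:\ j\in B\}=|\det B|.$$
The two constructions are inverse to each other. Therefore (\ref{cells}) is the sum of $|\det B|$
over the bases with $\ext(B)=k$.
\end{proof}

\begin{corollary}\label{sym}
The polynomial $P_A$ does not depend on $\rho$, and $a_k=a_{N-k}>0$ for $0\le k\le N$.
\end{corollary}
\begin{proof}
The mixed volumes do not involve $\rho$, and they are positive by Lemma \ref{slices}(4).
Replacing $\rho$ by $-\rho$ changes $\ext(B)$ into $N-\ext(B)$.
\end{proof}

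\begin{example}
Let the $p_i$ be the four vertices of the unit square $S_1$. Then $S_2$ has vertices $(1,0)$,
$(2,1)$, $(1,2)$, $(0,1)$. By (V2), $V(S_1,S_2)$ is half the sum of the horizontal and vertical
widths of $S_2$, which is $2$. Indeed, there are four bases, all unimodular, and $P_A=2+2t$.
\end{example}

\section{Inequalities for flat arrangements}

\begin{theorem}\label{main}
Let $A$ be a flat arrangement of rank $d+1$. For $0\le k\le N$ we have $a_k>0$ and
\begin{equation}\label{ineq}
d\,\bigl(a_k^2-a_{k-1}a_{k+1}\bigr)\ \ge\ \alpha_k\,\alpha_{k+1}.
\end{equation}
Moreover $a_k^2>a_{k-1}a_{k+1}$, unless $a_{k-1}=a_k=a_{k+1}$.
\end{theorem}
\begin{proof}
For $d=0$ everything follows from Example \ref{rankone}. Let $d\ge1$. Then $a_k>0$ by
Corollary \ref{sym}. Since
$a_k^2-a_{k-1}a_{k+1}=a_k(\alpha_k-\alpha_{k+1})+\alpha_k\alpha_{k+1}$,
the inequality (\ref{ineq}) is equivalent to
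\begin{equation}\label{ineq2}
d\,a_k(\alpha_k-\alpha_{k+1})+(d-1)\,\alpha_k\alpha_{k+1}\ge0 .
\end{equation}

If $d=1$, then $a_k$ is the length $h(S_{k+1},1)+h(S_{k+1},-1)$ of $S_{k+1}$. By
Lemma \ref{slices}(1) it is a concave function of $k$. Hence $\alpha_k\ge\alpha_{k+1}$, which is
(\ref{ineq2}).

Now let $d\ge2$, and put
$$X=S_{k+1},\qquad Y=S_{k+d},\qquad \mathcal M=(S_{k+2},\ldots,S_{k+d-1}).$$
By Theorem \ref{mixed}, $V(X,Y,\mathcal M)=a_k$. For $0\le i\le d$, let
$$x_i=V(S_{k+i},X,\mathcal M),\qquad x'_i=V(S_{k+1+i},Y,\mathcal M).$$
If $0<i<d$, the list $(X,\mathcal M)$ contains $S_{k+i}$, and the list $(Y,\mathcal M)$ contains
$S_{k+1+i}$. By Proposition \ref{rec}, both sequences satisfy (\ref{tri}) with $m=d$. By
Theorem \ref{mixed}, their end values are
$$x_0=a_{k-1},\quad x_d=a_k,\qquad x'_0=a_k,\quad x'_d=a_{k+1}.$$
Formula (\ref{sol}) now gives
\begin{align*}
d\,V(X,X,\mathcal M)&=d\,x_1=d\,a_k-(d-1)\,\alpha_k,\\
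d\,V(Y,Y,\mathcal M)&=d\,x'_{d-1}=d\,a_k+(d-1)\,\alpha_{k+1}.
\end{align*}
By (V3) we obtain
$$d^2a_k^2\ \ge\ \bigl(d\,a_k-(d-1)\alpha_k\bigr)\bigl(d\,a_k+(d-1)\alpha_{k+1}\bigr).$$
Expanding and dividing by $d-1$, we get (\ref{ineq2}).

It remains to prove the last assertion. If $\alpha_k\alpha_{k+1}>0$, it follows from
(\ref{ineq}). If $\alpha_k\alpha_{k+1}\le0$, then (\ref{ineq2}) gives $\alpha_k\ge\alpha_{k+1}$.
We thus have
\begin{equation}\label{peak}
\alpha_k\alpha_{k+1}\le0\quad\Longrightarrow\quad\alpha_k\ge0\ge\alpha_{k+1}.
\end{equation}
In this case $a_k\ge a_{k-1}\ge0$ and $a_k\ge a_{k+1}\ge0$. Consequently
$a_k^2>a_{k-1}a_{k+1}$, unless the three numbers are equal.
\end{proof}

We recover the theorem of \cite{GY}. For two-bridge links, the same sign pattern of the
Fibonacci coefficients is the trapezoidal property of \cite{KP}.

\begin{corollary}[Gao--Yuan (2026)]\label{trap}
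We have $\alpha_k\ge0$ for $0\le k\le N/2$. If $\alpha_k=0$, then $\alpha_j=0$ for
$k\le j\le N/2$.
\end{corollary}
\begin{proof}
We may suppose $d\ge1$. By (\ref{peak}), $\alpha_k<0$ implies $\alpha_{k+1}<0$, and
$\alpha_k\le0$ implies $\alpha_{k+1}\le0$. Both assertions follow, because
$\alpha_{N+1-k}=-\alpha_k$.
\end{proof}

The next consequence is a discrete analogue of Brunn's theorem on the sections of a convex body.

\begin{corollary}\label{brunn}
If $d\ge1$, then $2\,a_k^{1/d}\ge a_{k-1}^{1/d}+a_{k+1}^{1/d}$ for $0\le k\le N$.
\end{corollary}
\begin{proof}
If $\alpha_k\alpha_{k+1}\le0$, this follows from (\ref{peak}). By symmetry, we may then suppose
that $\alpha_k$ and $\alpha_{k+1}$ are positive. Put $x=d\,a_{k-1}/\alpha_k\ge0$. Since
$a_k^2-a_{k-1}a_{k+1}=a_k\alpha_k-a_{k-1}\alpha_{k+1}$, the inequality (\ref{ineq}) reads
\begin{equation}\label{ratio}
\frac{d\,a_k}{\alpha_{k+1}}\ \ge\ \frac{d\,a_{k-1}}{\alpha_k}+1=x+1 .
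\end{equation}
Let $g(y)=\bigl((y+1)\cdots(y+d)\bigr)^{1/d}$. We obtain
$$\frac{a_{k-1}}{a_k}=\frac{x}{x+d}=\frac{g(x-1)^d}{g(x)^d},\qquad
\frac{a_{k+1}}{a_k}\le\frac{x+d+1}{x+1}=\frac{g(x+1)^d}{g(x)^d}.$$
The function $g$ is a geometric mean of nonnegative affine functions on $[-1,\infty)$, so it is
concave there. Hence $g(x-1)+g(x+1)\le2g(x)$, and the result follows.
\end{proof}

The extremal arrangements of the next proposition show that (\ref{ineq}) cannot be improved.

\begin{proposition}\label{bound}
Let $d\ge1$ and $0\le m\le N$. Then
$$a_m\le\binom{m+d}{d}\,a_0 .$$
Equality holds if and only if each vertex of $S_1$ occurs at least $m+1$ times among the $p_i$.
In this case, for $0\le k<m$, the two sides of (\ref{ineq}) are equal and positive.
\end{proposition}
\begin{proof}
By Theorem \ref{mixed} and Lemma \ref{cone}, $a_0=d!\vol S_1$. By Lemma \ref{slices}(3) and
monotonicity,
$$\frac{a_m}{(m+1)\cdots(m+d)}\ \le\ \vol\Bigl(\frac1{m+1}S_{m+1}\Bigr)\ \le\ \vol S_1 .$$
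This proves the bound. Equality forces $S_{m+1}=(m+1)S_1$, and the converse is Lemma \ref{cone}.
This condition means that every vertex of $S_1$ is the mean of $m+1$ of the $p_i$, which must
then all be equal to that vertex.

In this case $a_k=\binom{k+d}{d}a_0$ for all $k\le m$. Hence $d\,a_{k-1}/\alpha_k=k$ for
$0\le k\le m$, and (\ref{ratio}) is an equality for $k<m$.
\end{proof}

\section{Applications to digraphs and links}

Let $D$ be a connected Eulerian digraph: at each vertex, the indegree equals the outdegree.
Loops and multiple edges are allowed. Fix a root vertex. For a spanning tree $T$ of the
underlying graph, let $k(T)$ be the number of edges of $T$ which point towards the root along
$T$. The Alexander polynomial of $D$ is
$$P_D(t)=\sum_Tt^{k(T)}.$$
The following lemma is known (see \cite{KMP}). We include a short proof.

\begin{lemma}\label{flow}
If $D$ has $n\ge1$ edges and $\nu$ vertices, then $P_D=P_A$ for a flat arrangement $A$ of $n$
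vectors and of rank $n-\nu+1$.
\end{lemma}
\begin{proof}
The divergence of a function on the edges, at a vertex, is its sum over the outgoing edges minus
its sum over the incoming edges. Let $W$ be the space of flows, that is of functions with zero
divergence. It has dimension $n-\nu+1$. Each edge $e$ defines a vector $v_e\in W^*$ by
evaluation, and these vectors span $W^*$. The linear forms on $W^*$ are the flows. Since $D$ is
Eulerian, the constant function $1$ is a flow, so $A=(v_e)$ is flat.

We use the coordinates on $W^*$ given by a basis of the lattice of integer flows. The bases of
$A$ are the complements $B$ of the spanning trees $T$. Arbitrary integer values on $B$ extend
uniquely to an integer flow, so $|\det B|=1$.

Choose $\rho$ with divergence $1$ at every vertex other than the root. The form $\varphi_B$ is
the flow which agrees with $\rho$ on $B$. The function $\rho-\varphi_B$ is supported on $T$, and
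it has the same divergence as $\rho$. Let $e\in T$, and let $m\ge1$ be the number of vertices
that $e$ separates from the root in $T$. Summing the divergence over these vertices, we see that
$\rho_e-\varphi_B(v_e)$ equals $m$ if $e$ points towards the root, and $-m$ otherwise. Hence
$\rho$ is generic, and $\ext(B)=k(T)$.
\end{proof}

We can now prove the conjecture of Hafner, M\'esz\'aros and Vidinas.

\begin{theorem}\label{digraph}
Let $D$ be a connected Eulerian digraph with $n\ge1$ edges and $\nu$ vertices. The coefficients
$a_0,\ldots,a_{\nu-1}$ of $P_D$ are positive and log-concave. More precisely, for
$0\le k\le\nu-1$,
$$(n-\nu)\bigl(a_k^2-a_{k-1}a_{k+1}\bigr)\ge(a_k-a_{k-1})(a_{k+1}-a_k),$$
and $a_k^2>a_{k-1}a_{k+1}$ unless $a_{k-1}=a_k=a_{k+1}$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{main} to the arrangement of Lemma \ref{flow}, for which $d=n-\nu$ and
$N=\nu-1$.
\end{proof}

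There is also a version with real weights.

\begin{corollary}\label{matrix}
Let $M$ be a real square matrix whose off-diagonal entries are nonpositive, and whose row sums
and column sums are nonnegative. Then the coefficients of $\det(M+tM^{\top})$ are nonnegative
and log-concave, with no internal zeros.
\end{corollary}
\begin{proof}
Suppose first that $M$ is an integer matrix of size $N$, with positive row sums $r_i$ and
positive column sums $c_i$. Let $D$ have vertices $0,1,\ldots,N$ and root $0$. For distinct
$i,j\ge1$, we draw $-M_{ij}$ edges from $i$ to $j$. We add $r_i$ edges from $i$ to $0$, and
$c_i$ edges from $0$ to $i$. Both degrees at $i\ge1$ are equal to $M_{ii}$, so $D$ is connected
and Eulerian.

Give each edge the weight $t$, and add a reversed copy of weight $1$. The trees directed towards
the root in this weighted digraph have total weight $P_D(t)$. By the directed matrix-tree theorem,
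$$P_D(t)=\det(tM+M^\top)=\det(M+tM^\top).$$
The coefficients are therefore nonnegative, log-concave, symmetric, and non-decreasing up to the
middle. These four properties pass to positive multiples and to limits, and they exclude
internal zeros. Every matrix of the statement is a limit of positive multiples of such integer
matrices.
\end{proof}

\begin{example}[Continuants]
Let $M$ have diagonal entries $b_1,\ldots,b_N\ge1$, entries $-1$ just above the diagonal, and
zeros elsewhere. Then $M+tM^\top$ is tridiagonal. If the $b_i$ are integers, Lemma \ref{fib}
turns its determinant into the Euler continuant of \cite{KP}, which is the Conway polynomial of
the two-bridge link $C(2b_1,-2b_2,\ldots)$. Corollary \ref{matrix} applies however the nonzero
entries of $M$ are placed.
\end{example}

An oriented diagram is {\em special} if each Seifert circle bounds a disc of the sphere containing
no other Seifert circle. The Seifert graph of a connected special diagram is a plane bipartite
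graph. Let $D$ be its dual, each edge being oriented so that a fixed colour class lies on its
left. Then $D$ is Eulerian. If the diagram is alternating and represents the link $L$, a theorem
of Murasugi and Stoimenow \cite{MS} states that $\Delta_L(-t)=P_D(t)$, up to sign and a power
of $t$.

\begin{theorem}\label{link}
Let $L$ be a link with a connected special alternating diagram having $s\ge3$ Seifert circles.
Let $a_0,\ldots,a_N$ be the absolute values of the coefficients of $\Delta_L$. For $0\le k\le N$,
we have
\begin{enumerate}
\item $(s-2)\bigl(a_k^2-a_{k-1}a_{k+1}\bigr)\ge\alpha_k\alpha_{k+1}$.
\item $a_k^2>a_{k-1}a_{k+1}$, unless $a_{k-1}=a_k=a_{k+1}$.
\item $2\,a_k^{1/(s-2)}\ge a_{k-1}^{1/(s-2)}+a_{k+1}^{1/(s-2)}$.
\end{enumerate}
For all $s\ge3$ and $k\ge0$, there is a link for which the two sides of 1 are equal and positive.
\end{theorem}
\begin{proof}
The plane digraph $D$ has $s$ faces, so $n-\nu=s-2$ by Euler's formula. The three inequalities
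follow from Theorem \ref{digraph} and Corollary \ref{brunn}.

Let $m\ge k+2$. The connected sum of $s-1$ copies of $T(2,m)$ has a special alternating diagram
with $s$ Seifert circles, and $P_D=(1+t+\cdots+t^{m-1})^{s-1}$. For $j<m$ we get
$a_j=\binom{j+s-2}{s-2}$. As in Proposition \ref{bound}, (\ref{ratio}) is then an equality.
\end{proof}

\begin{remark}
If $s=2$, the link is a torus link $T(2,m)$, and assertions 1 and 2 are obvious. By
Lemma \ref{fib}, for $k+1\le N/2$ the right-hand side of 1 is, up to sign, the product of two
consecutive coefficients of the Conway polynomial in the Fibonacci basis.
\end{remark}

\begin{example}
The polynomial
$$\Delta(t)=9-16t+20t^2-25t^3+20t^4-16t^5+9t^6$$
is symmetric and $\Delta(1)=1$, so it is the Alexander polynomial of a knot. The absolute values
of its coefficients are trapezoidal and log-concave. Its roots lie on the unit circle, like those
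of a special alternating knot. Indeed, $t^{-3}\Delta(-t)=9y^3+16y^2-7y-7$ with $y=t+t^{-1}$, and
this cubic takes the values $-1,7,-7,11$ at $y=-2,-1,0,1$. However $20^2=16\cdot25$. By
Theorem \ref{link}, no special alternating knot has this Alexander polynomial.
\end{example}

\section{Conjectures}

Stoimenow's conjecture has a refined form which describes the cases of equality (see
\cite{St05,St16}).

\begin{conjecture}[Stoimenow]\label{refined}
Let $a_0,\ldots,a_N$ be the absolute values of the Alexander coefficients of a non-split
alternating link. Then $a_k^2>a_{k-1}a_{k+1}$, unless $a_{k-1}=a_k=a_{k+1}$.
\end{conjecture}

Theorem \ref{link} proves it for special alternating links. Log-concavity is also known for
two-bridge knots \cite{Ba}, and further cases of the trapezoidal conjecture are proved in
\cite{AJK}. Our method does not reach the general case. Already the figure-eight knot, with
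coefficients $(1,3,1)$ and three Seifert circles, violates assertion 1 of Theorem \ref{link} at
$k=0$. For a given link, Conjecture \ref{refined} implies that (\ref{ineq}) holds with some
constant $d$. It would be interesting to find a quantity, read on an arbitrary alternating
diagram, which can serve as this constant.

\end{document}
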